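\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}

\title{On reduction maps and centres of homotheties in $K$-theory and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

The support problem goes back to a question of Erd\H{o}s:
\begin{quote}
Let $x,y>1$ be integers such that $x^n-1$ and $y^n-1$ have the same prime divisors for all $n\geq 1$. Must $x$ and $y$ be equal?
\end{quote}
C. Corrales-Rodrig\'a\~nez and R. Schoof showed in \cite{CS} that they must. The analogue for abelian varieties was studied by Ch. Khare and D. Prasad \cite{KP} and settled by M. Larsen \cite{La}. Versions with several points are due to S. Bara\'nczuk \cite{Ba} and A. Perucca \cite{Pe2}.

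The main theorem of \cite{Ba}, Theorem 5.1, says that the $l$-parts of the reductions of linearly independent points can be given arbitrary $l$-power orders. It is stated for groups of Mordell-Weil type, and so covers both abelian varieties and odd $K$-groups of number fields.

Two methods have been used for results of this kind. The method of \cite[Lemma 5]{KP} was developed by G. Banaszak, W. Gajda and P. Kraso\'n in \cite{BGK}, and then in \cite{Ba}, \cite{Pe1} and \cite{BK}. It shows that a Kummer field and a torsion field are linearly disjoint, and glues an automorphism of the first to a homothety of the second. R. Pink \cite[Theorem 4.1, Corollary 4.3]{Pi} treats abelian varieties by working in the $l$-adic Galois group of all division points at once. Both methods first need the theorem that the Kummer map has open image. That theorem comes from the work of K. Ribet \cite{Ri}; see \cite{Be} and \cite[Lemmas 2.12, 2.13]{BGK}.

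In this paper we prove Bara\'nczuk's theorem (Theorem \ref{main} below) without Kummer theory. The points define an affine action of the Galois group on a vector space over $\Q_l$, and we look at the centres of the homotheties in this action. The line through two centres consists of centres, so the centres form a Galois stable affine subspace. Linear independence forces this subspace to be the whole space. We then choose a centre whose coordinates have the required denominators and apply the Chebotarev theorem.

The whole proof is in sections \ref{affine} and \ref{result}. It needs no open image theorem for the Kummer map, no linear disjointness of fields, and no information on the cohomology of the image of the representation. It uses three of the eight axioms of \cite{Ba}, and those only over the base field. In sections \ref{support} and \ref{caseZ} we add short deductions of the support theorems of \cite{Ba}.

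Several ingredients are borrowed. Reading reductions from the affine action of Frobenius is the point of view of \cite{Pi} and \cite{JR}. Frobenius elements congruent to a homothety close to $1$ are used in \cite{La}, \cite{BGK} and \cite{Ba}. Lemma \ref{irreducible} is Ribet's semisimplicity argument, applied to cocycles on the whole Galois group; it has a counterpart for Hilbert spaces in \cite{BPV}. The collinearity of the centres of two homotheties and of their product is classical geometry, and stable affine subspaces of groups of real homotheties appear in \cite{AN}. Our contribution is Lemma \ref{centres} and its use in place of Kummer theory.

\section{Groups of the Mordell-Weil type.}\label{axioms}

We recall the part of the setting of \cite{BGK} and \cite{Ba} that will be needed.

\medskip
\textit{Notation.}

\medskip
\begin{tabular}{ll}
$F$, $G_F$ & a number field and its absolute Galois group\\
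$v$, $\kappa_v$ & a finite prime of $F$ and its residue field\\
$g_v$, $Fr_v$ & the absolute Galois group of $\kappa_v$ and its Frobenius generator\\
$l$, $S_l$ & a prime number and a finite set of primes $v$ including all $v\mid l$\\
$T_l$, $V_l$ & a nonzero free $\Z_l$-module of finite rank, and $T_l\otimes_{\Z_l}\Q_l$\\
$\rho_l$ & a continuous representation $G_F\to GL(T_l)$, unramified at $v\notin S_l$\\
$\cO$ & a unital ring, free over $\Z$, acting $G_F$-linearly on $T_l$\\
$C_l$ & the $l$-primary torsion of an abelian group $C$
\end{tabular}

\medskip
A Mordell-Weil system provides a finitely generated left $\cO$-module $B(F)$ and, for each $l$, a representation $\rho_l$ and reduction homomorphisms
$$r_v:B(F)\to B_v(\kappa_v)_l\qquad (v\notin S_l).$$
Its axioms include the following, which we label as in \cite{Ba}.

\begin{description}
\item[\rm (A1)] $Fr_v-1$ is injective on $T_l$ for $v\notin S_l$.
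\item[\rm (A2)] There is an injective $\cO\otimes\Z_l$-linear map $\psi:B(F)\otimes\Z_l\to H^1(G_F,T_l)$ whose values are unramified outside $S_l$. For $v\notin S_l$ there is an isomorphism $B_v(\kappa_v)_l\cong H^1(g_v,T_l)$ that takes each $r_v(P)$ to the restriction of $\psi(P\otimes 1)$ at $v$.
\item[\rm (B1)] The action of $\cO$ identifies $\cO\otimes\Z_l$ with $\End_{G_F}(T_l)$.
\item[\rm (B2)] The $\Q_l[G_F]$-module $V_l$ is semisimple.
\end{description}
No other axiom is assumed in this paper, and (A1) is used only in section \ref{caseZ}.

For $P\in B(F)$ choose a continuous cocycle $c_P:G_F\to T_l$ that represents $\psi(P\otimes1)$. Let $\varphi\in G_F$ be a Frobenius element at a prime above $v\notin S_l$. Evaluation of cocycles at Frobenius identifies $H^1(g_v,T_l)$ with $T_l/(\varphi-1)T_l$. Therefore (A2) gives
\begin{equation}\label{order}
\text{order of } r_v(P)\;=\;\text{order of } c_P(\varphi) \text{ in } T_l/(\varphi-1)T_l .
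\end{equation}
Conjugating $\varphi$ does not change the right side, so any prime above $v$ may be used.

\section{Examples of Mordell-Weil systems.}\label{examples}

These are the two examples of \cite{Ba}. For (A1) and (A2) we refer, as that paper does, to the proofs of Theorems 4.1 and 4.2 of \cite{BGK}.

\medskip
\textbf{Algebraic $K$-theory of number fields.}\\
Fix $n\geq1$. Take $\cO=\Z$, $T_l=\Z_l(n+1)$ and $B(F)=K_{2n+1}(F)/C_F$. Here $C_F$ is the sum, over all $l$, of the $l$-parts of the kernels of the Dwyer-Friedlander maps $K_{2n+1}(F)\to H^1(G_F,T_l)$. Since $T_l$ has rank one, (B1) and (B2) hold. The representation $\rho_l$ is a positive power of the cyclotomic character, so its image is open in $\Z_l^\times$.

\medskip
\textbf{Abelian varieties over number fields.}\\
For an abelian variety $A/F$ take $\cO=\End_F(A)$, $T_l=T_l(A)$ and $B(F)=A(F)$. Then (B1) and (B2) are theorems of Faltings \cite{Fa}. By a theorem of Bogomolov \cite[Corollaire 1]{Bo}, the scalars in $\rho_l(G_F)$ form an open subgroup of $\Z_l^\times$.

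\section{Affine actions for $l$-adic representations.}\label{affine}

Fix $l$ and points $P_1,\ldots,P_s\in B(F)$ linearly independent over $\cO$. Put $W=V_l^s$ and $c=(c_{P_1},\ldots,c_{P_s})$. The cocycle relation $c(gg')=c(g)+g\,c(g')$ says that
$$g*u=gu+c(g)\qquad(g\in G_F,\ u\in W)$$
is an action of $G_F$ on $W$ by affine maps. Let $\Gamma$ be the image of $G_F$ in the affine group of $W$. It is compact, hence closed.

\begin{lem}\label{irreducible}
The only nonempty $\Gamma$-stable affine subspace of $W$ is $W$.
\end{lem}

\begin{proof}
Suppose that $x+U$ is stable, where $U\neq W$ is a linear subspace. Then $U$ is a $G_F$-submodule, and $gx+c(g)-x\in U$ for all $g$. By (B2), $U$ has a stable complement. Projecting onto it and then onto a suitable coordinate, we get a nonzero $\Q_l[G_F]$-linear map $f:W\to V_l$ with $f(U)=0$.

Multiply $f$ by a power of $l$ so that $f(T_l^s)\subset T_l$ and $f(x)\in T_l$. By (B1) we have $f(u_1,\ldots,u_s)=\sum\alpha_tu_t$, with $\alpha_t\in\cO\otimes\Z_l$ not all zero. Now
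$$\sum_t\alpha_t\,c_{P_t}(g)=f(c(g))=f(x)-gf(x)$$
is a coboundary, so $\sum\alpha_t(P_t\otimes1)=0$ by (A2). But the map $\cO^s\to B(F)$ defined by the points is injective, and it stays injective after tensoring with the flat $\Z$-module $\Z_l$. This is a contradiction.
\end{proof}

The homothety with centre $x\in W$ and ratio $\lambda\in\Z_l^\times$ is the affine map
$$h_{x,\lambda}(u)=\lambda u+(1-\lambda)x .$$

\begin{lem}\label{centres}
Suppose that $\rho_l(G_F)$ contains an open subgroup of the scalars $\Z_l^\times$. Then every $x\in W$ has the following property: $h_{x,\lambda}\in\Gamma$ for all $\lambda$ sufficiently close to $1$.
\end{lem}

\begin{proof}
Let $X$ be the set of points with this property. We check that Lemma \ref{irreducible} applies to $X$.

\textit{$X$ is nonempty.} Choose $g$ with $\rho_l(g)=1+l^a$ for some $a\geq2$. It acts on $W$ as $h_{x,1+l^a}$, where $x=-l^{-a}c(g)$. The powers of $1+l^a$ are dense in $1+l^a\Z_l$ and $\Gamma$ is closed, so $x\in X$.

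\textit{$X$ is stable.} For $\gamma\in\Gamma$ we have $\gamma\, h_{x,\lambda}\,\gamma^{-1}=h_{\gamma(x),\lambda}$.

\textit{$X$ is an affine subspace.} It suffices to show that $z=(1-\tau)x+\tau y$ lies in $X$ whenever $x,y\in X$ and $\tau\in\Q_l$. For $\lambda$ close to $1$ put $\mu=1-\tau(1-\lambda)$. Then
$$h_{y,\mu}\bigl(h_{x,\lambda/\mu}(u)\bigr)=\lambda u+(\mu-\lambda)x+(1-\mu)y=h_{z,\lambda}(u).$$
Both $\mu$ and $\lambda/\mu$ tend to $1$ with $\lambda$, so the two homotheties on the left eventually lie in $\Gamma$. Thus $z\in X$.
\end{proof}

\section{Main technical result.}\label{result}

\begin{thm}[{\cite[Theorem 5.1]{Ba}}]\label{main}
Let $l$ be a prime such that $\rho_l(G_F)$ contains an open subgroup of the scalars $\Z_l^\times$. Let $P_1,\ldots,P_s\in B(F)$ be linearly independent over $\cO$, and let $k_1,\ldots,k_s$ be nonnegative integers. Then for all $v$ in a set of positive density, and in particular for infinitely many $v$,
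$$r_v(P_t)\in B_v(\kappa_v)_l\ \text{ has order } l^{k_t}\qquad(t=1,\ldots,s).$$
\end{thm}

\begin{proof}
\textbf{Step 1.} Choose $w\in T_l\setminus lT_l$ and put $x=-(l^{-k_1}w,\ldots,l^{-k_s}w)\in W$. By Lemma \ref{centres} there are an integer $m>\max_t k_t$ and an element $\sigma\in G_F$ that acts on $W$ as $h_{x,1+l^m}$. In other words,
$$\rho_l(\sigma)=1+l^m,\qquad c_{P_t}(\sigma)=l^{m-k_t}w .$$

\textbf{Step 2.} The affine action induces a continuous action of $G_F$ on the finite set $(T_l/l^{m+1}T_l)^s$. By the Chebotarev density theorem, a positive density of primes $v\notin S_l$ have a Frobenius element $\varphi$ that acts on this set as $\sigma$ does. For such $\varphi$,
$$\rho_l(\varphi)\equiv1+l^m,\qquad c_{P_t}(\varphi)\equiv l^{m-k_t}w\pmod{l^{m+1}} .$$

\textbf{Step 3.} The first congruence says that $\rho_l(\varphi)-1=l^m(1+lM)$ with $M\in\End(T_l)$. Since $1+lM$ is invertible, $(\varphi-1)T_l=l^mT_l$. By (\ref{order}) and the second congruence, $r_v(P_t)$ has the same order as $l^{m-k_t}w$ in $T_l/l^mT_l$. This order is $l^{k_t}$.
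\end{proof}

\begin{rem}
The open image theorem from which the earlier proofs start is a by-product of Lemma \ref{centres}. Indeed, $h_{x,\lambda}\,h_{0,\lambda}^{-1}$ is the translation by $(1-\lambda)x$. So the Kummer image $c(\ker\rho_l)$, a closed subgroup of $T_l^s$, spans $W$ and is therefore open.
\end{rem}

\section{Corollaries of Theorem \ref{main}.}

In the examples of section \ref{examples} the hypothesis on scalars holds for every $l$. We recover Theorems 6.1 and 6.2 of \cite{Ba}. In both statements $l$ is any prime and $k_1,\ldots,k_s$ are any nonnegative integers.

\begin{thm}
If $P_1,\ldots,P_s\in K_{2n+1}(F)/C_F$ are linearly independent over $\Z$, then for all $v$ in a set of positive density the image of each $P_t$ in $K_{2n+1}(\kappa_v)_l$ has order $l^{k_t}$.
\end{thm}

\begin{thm}
If $A/F$ is an abelian variety and $P_1,\ldots,P_s\in A(F)$ are linearly independent over $\End_F(A)$, then for all $v$ in a set of positive density the image of each $P_t$ in $A_v(\kappa_v)_l$ has order $l^{k_t}$.
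\end{thm}

\section{Support problem for $K$-theory and abelian varieties.}\label{support}

From now on we assume the hypothesis on scalars for every $l$. The next statement contains Theorem 7.1 of \cite{Ba}. Its case $P_0=Q_0=0$ contains Theorem 7.2 of \cite{Ba}.

\begin{thm}\label{supp}
Let $\cO$ be a commutative domain, and let $P_i,Q_i\in B(F)$ for $0\leq i\leq n$. Suppose that for some prime $l$, each tuple $m=(m_1,\ldots,m_n)$ of positive integers satisfies
$$\sum_{i=1}^n m_ir_v(P_i)=r_v(P_0)\ \Longrightarrow\ \sum_{i=1}^n m_ir_v(Q_i)=r_v(Q_0)$$
in $B_v(\kappa_v)_l$ for almost all $v$. Then for each $i\geq 0$ such that $P_i$ and $Q_i$ have infinite order, $\alpha_iP_i+\beta_iQ_i=0$ with some nonzero $\alpha_i,\beta_i\in\cO$.
\end{thm}

\begin{proof}
By (B1) the domain $\cO$ has finite rank, so $E=\cO\otimes\Q$ is a field. We work in the $E$-vector space $B(F)\otimes\Q$. Put $P(m)=\sum m_iP_i-P_0$ and $Q(m)=\sum m_iQ_i-Q_0$. If these two points were independent, Theorem \ref{main} with $(k_1,k_2)=(0,1)$ would contradict the hypothesis. Hence
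$$P(m)\wedge Q(m)=0$$
in the exterior square over $E$, for all positive $m$. The left side is a polynomial in $m$, so its coefficients vanish. The constant term is $P_0\wedge Q_0$, and the coefficient of $m_i^2$ is $P_i\wedge Q_i$.

Thus $P_i$ and $Q_i$ satisfy a nontrivial relation over $E$. If both have infinite order, then both coefficients are nonzero. Multiplication by a positive integer clears the denominators and the torsion.
\end{proof}

\section{The case $\cO=\Z$.}\label{caseZ}

Let $\cO=\Z$. The following lemma and its divisibility argument are taken from \cite[Lemma 9.1]{Ba}. We include the treatment of torsion.

\begin{lem}\label{onepoint}
Let $P,Q\in B(F)$, with $P$ of infinite order. Suppose that for each prime $l$ and each $N\geq1$, the equality $Nr_v(P)=0$ implies $Nr_v(Q)=0$ in $B_v(\kappa_v)_l$ for almost all $v$. Then $Q\in\Z P$.
\end{lem}

\begin{proof}
We first find $e\in\Z$ such that $R=Q-eP$ is torsion. If $Q$ is torsion, take $e=0$. Otherwise Theorem \ref{supp} gives $aP=bQ$ with $a>0$ and $b\neq0$. Let $l^k$ divide $b$. By Theorem \ref{main}, $r_v(Q)$ has order $l^k$ for infinitely many $v$. For these $ar_v(P)=0$, so $ar_v(Q)=0$ for one of them, and $l^k\mid a$. Hence $b\mid a$, and we take $e=a/b$.

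Now fix any $l$. Theorem \ref{main} and the hypothesis give $v\notin S_l$ with $r_v(P)=r_v(Q)=0$, so $r_v(R)=0$. Since $R$ is torsion, $c_R(g)=(g-1)z$ for some $z\in V_l$. For a Frobenius element $\varphi$ at $v$, formula (\ref{order}) gives $(\varphi-1)z\in(\varphi-1)T_l$. Then $z\in T_l$ by (A1). By (A2) we get $R\otimes1=0$, so the order of $R$ is prime to $l$. As $l$ was arbitrary, $R=0$.
\end{proof}

\begin{thm}[{\cite[Theorem 9.3]{Ba}}]\label{suppZ}
Let $P_i,Q_i\in B(F)$, $1\leq i\leq n$, have infinite order. Suppose that for each prime $l$, each tuple $m$ of positive integers satisfies
$$\sum_{i=1}^n m_ir_v(P_i)=0\ \Longrightarrow\ \sum_{i=1}^n m_ir_v(Q_i)=0$$
in $B_v(\kappa_v)_l$ for almost all $v$. Then a single integer $e$ satisfies $Q_i=eP_i$ for all $i$.
\end{thm}

\begin{proof}
Choose a homomorphism $\pi:B(F)\to\Q$ with $\pi(P_1)>0$. Consider the linear forms $p(m)=\sum m_i\pi(P_i)$ and $q(m)=\sum m_i\pi(Q_i)$, and the nonempty open convex cone
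$$C=\{m\in\mathbb{R}_{>0}^n:\ p(m)>0\}.$$
For an integral point $m\in C$, the point $\sum m_iP_i$ has infinite order. The hypothesis for the multiples of $m$ and Lemma \ref{onepoint} give
$$\sum m_iQ_i=e(m)\sum m_iP_i,\qquad e(m)=q(m)/p(m)\in\Z .$$
By homogeneity, the continuous function $q/p$ takes integer values at all rational points of $C$. Since $C$ is connected, $q/p$ is a constant $e$ on $C$. The integral points of $C$ generate $\Z^n$, so $Q_i=eP_i$ for all $i$.
\end{proof}

\begin{rem}
By section \ref{examples}, Theorems \ref{supp} and \ref{suppZ} apply to $K_{2n+1}(F)/C_F$. The first applies to $A(F)$ when $\End_F(A)$ is a commutative domain, and the second when $\End_F(A)=\Z$.
\end{rem}

\begin{thebibliography}{BGK}

\bibitem[AN]{AN} A. Ayadi, Y. N'Dao, \textit{Action of non abelian group generated by affine homotheties on $\mathbb{R}^n$}, arXiv:1009.5356.

\bibitem[BGK]{BGK} G. Banaszak, W. Gajda, P. Kraso\'n, \textit{Detecting linear dependence by reduction maps}, J. Number Theory 115 (2005), 322--342; arXiv:math/0407249.

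\bibitem[BK]{BK} G. Banaszak, P. Kraso\'n, \textit{On arithmetic in Mordell-Weil groups}, arXiv:0904.2848.

\bibitem[Ba]{Ba} S. Bara\'nczuk, \textit{On reduction maps and support problem in $K$-theory and abelian varieties}, J. Number Theory 119 (2006), 1--17. Statements are numbered here as in arXiv:math/0504215.

\bibitem[BPV]{BPV} B. Bekka, T. Pillon, A. Valette, \textit{Irreducible affine isometric actions on Hilbert spaces}, arXiv:1411.2267.

\bibitem[Be]{Be} D. Bertrand, \textit{Galois representations and transcendental numbers}, in: New Advances in Transcendence Theory (Durham, 1986), Cambridge University Press, 1988.

\bibitem[Bo]{Bo} F. A. Bogomolov, \textit{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), 701--703.

\bibitem[CS]{CS} C. Corrales-Rodrig\'a\~nez, R. Schoof, \textit{The support problem and its elliptic analogue}, J. Number Theory 64 (1997), 276--290.

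\bibitem[Fa]{Fa} G. Faltings, \textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[JR]{JR} R. Jones, J. Rouse, \textit{Galois theory of iterated endomorphisms}, arXiv:0706.2384.

\bibitem[KP]{KP} Ch. Khare, D. Prasad, \textit{Reduction of homomorphisms mod $p$ and algebraicity}, J. Number Theory 105 (2004), 322--332.

\bibitem[La]{La} M. Larsen, \textit{The support problem for abelian varieties}, J. Number Theory 101 (2003), 398--403.

\bibitem[Pe1]{Pe1} A. Perucca, \textit{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, arXiv:0712.2812.

\bibitem[Pe2]{Pe2} A. Perucca, \textit{The multilinear support problem for products of abelian varieties and tori}, arXiv:0903.0817.

\bibitem[Pi]{Pi} R. Pink, \textit{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004), 275--291.

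\bibitem[Ri]{Ri} K. Ribet, \textit{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\end{thebibliography}

\end{document}
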